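# Logistic Regression in One Pass at Rate $O(1/N)$, with or without Local Strong Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study single-pass, first-order methods for logistic regression and related models with features bounded by $R$. Let $\alpha$ be $R$ times the initial distance to the optimum, and $\mu$ the lowest eigenvalue of the Hessian there. Averaged stochastic gradient is known to have excess risk $O((1+\alpha)^4R^2/\mu N)$ after $N$ observations. We prove that a variance-reduced version with a constant step-size has excess risk $O((d+\alpha^2)/N)$ for every well-specified model in dimension $d$ and every $N$. This bound involves no eigenvalue, no exponential factor and no condition on the design beyond boundedness. For mis-specified models, an adaptive procedure lowers the factor multiplying $R^2/\mu N$ from $\alpha^4$ to $\alpha\log\alpha$, and we show that no estimator can go below $\alpha$. Finally, we approach the asymptotically optimal constant with a sample size linear in $1/\mu$. The analysis combines self-concordance with a stopping-time decomposition of the gradient noise.

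## 1. Introduction

The expected logistic loss $f$ is convex, but its curvature vanishes at infinity. General results on stochastic approximation therefore give only the rate $O(1/\sqrt N)$, or the rate $O(1/N)$ with a constant exponential in the size of the domain. Bach (2014) showed that curvature at the optimum $\theta_*$ is enough. With step-size $1/(2R^2\sqrt N)$, the averaged stochastic gradient iterate satisfies

$$\mathbb E f(\bar\theta_N)-f(\theta_*)\le \frac{R^2}{\mu N}(5\alpha+15)^4,\qquad \alpha=R\|\theta_0-\theta_*\|. \tag{1}$$

That paper raises three questions. Can the fourth power be reduced? For well-specified models, is there a non-asymptotic counterpart of the limiting rate $d/N$? Can a method with linear cost reach a rate $O(1/N)$ free of $\mu$, without further conditions on the inputs?

We address all three, using the streaming variance-reduced recursion of Frostig et al. (2015) with a different schedule and a new analysis.

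- With step-size $1/(100R^2)$ and no projection, we obtain a rate $O(1/N)$ that does not involve $\mu$. For well-specified models it is $(16\sqrt d+58\alpha)^2/N$ (Proposition 2 and Corollary 3).
- With an added selection step, the right-hand side of (1) becomes $O(\beta\log(e\beta)R^2/\mu N+\beta^2/N)$, where $\beta=1+\alpha$. This follows from a finer bound in terms of degrees of freedom (Proposition 4 and Corollary 5).
- With one added epoch, the leading constant approaches that of Polyak and Juditsky (1992), for a sample size linear in $1/\mu$ (Proposition 6).
- The fourth power in (1) is exact for the algorithm to which (1) applies, and the first power is necessary for every estimator (Propositions 7 and 8).

None of the procedures uses the value of $\mu$ or $\alpha$.

## 2. Stochastic Approximation with Variance Reduction

### 2.1 Assumptions

Let $\mathcal H$ be a separable Hilbert space, $\theta_0\in\mathcal H$ a deterministic point, and $R>0$.

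- **(A1) Independent smooth losses.** The functions $f_n:\mathcal H\to\mathbb R$ are i.i.d., convex and three-times differentiable, with $\|f_n'\|\le R$ and $f_n''\preccurlyeq R^2I$. Their expectation is $f$.
- **(A2) Generalized self-concordance** (Bach, 2010). For all $\theta,\eta$, the function $\psi(t)=f(\theta+t\eta)$ satisfies $|\psi'''|\le R\|\eta\|\psi''$.
- **(A3) Attained minimum.** The function $f$ has a minimizer $\theta_*$.
- **(A4) Generalized linear structure.** Each $f_n$ has one of the following forms.
  - (a) $f_n(\theta)=\varphi_n(\langle x_n,\theta\rangle)$, with $\|x_n\|\le R$, $|\varphi_n'|\le1$ and $|\varphi_n'''|\le\varphi_n''\le1$.
  - (b) $f_n(\theta)=-\langle\theta,\Phi_n(y_n)\rangle+\log\int e^{\langle\theta,\Phi_n(y)\rangle}d\pi(y)$, where $\pi$ is a finite measure and the range of $\Phi_n$ has diameter at most $R$.

Assumption (A4) implies (A2) and the derivative bounds in (A1). It holds for logistic regression. After doubling $R$, it also holds for the other examples of Bach (2014), including multinomial regression, conditional random fields and robust regression. However, (A1) is more restrictive than the abstract setting of (1), which allows any bounded unbiased gradient estimates.

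We write $\Delta(\theta)=f(\theta)-f(\theta_*)$ and

$$H=f''(\theta_*),\qquad H_\lambda=H+\lambda I,\qquad \Sigma=\mathbb E[f_n'(\theta_*)\otimes f_n'(\theta_*)].$$

Let $\mu\ge0$ be the bottom of the spectrum of $H$. For $\lambda>0$, the *degrees of freedom* and the *noise level* are

$$d_\lambda=\operatorname{tr}(H_\lambda^{-1}\Sigma),\qquad \sigma_\lambda^2=\|H_\lambda^{-1/2}\Sigma H_\lambda^{-1/2}\|_{\rm op}.$$

Both are non-increasing in $\lambda$, and $d_0,\sigma_0$ denote their limits at zero. We always have

$$\sigma_\lambda^2\le d_\lambda\le R^2/(\mu+\lambda). \tag{2}$$

If $f_n$ is the negative log-likelihood of a well-specified model, then $\Sigma=H$, so that $\sigma_0\le1$ and $d_0\le\dim\mathcal H$.

Throughout, $\beta=1+\alpha$ and $\ell=\log(e\beta)$. The letter $C$ denotes a universal constant that may change between occurrences.

### 2.2 Algorithm and Running-time Complexity

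Let $\mathcal K$ be a closed convex set containing $\theta_0$, with projection $\Pi_{\mathcal K}$. An *epoch* with anchor $\tilde\theta$, batch size $m$ and step-size $\gamma$ first computes the average $\hat g$ of $f_n'(\tilde\theta)$ over $m$ new observations. It then sets $\vartheta_0=\theta_0$ and, using a new observation $f_n$ at each step, iterates

$$\vartheta_{t+1}=\Pi_{\mathcal K}\big(\vartheta_t-\gamma[f_n'(\vartheta_t)-f_n'(\tilde\theta)+\hat g]\big). \tag{3}$$

The procedure $\mathsf S(\mathcal K)$ takes $\gamma=1/(100R^2)$ and $\tilde\theta_0=\theta_0$. Its epoch number $q\ge1$ has anchor $\tilde\theta_{q-1}$ and batch size $m=2^q$. It performs $m$ steps and returns $\tilde\theta_q=\frac1m\sum_{t=0}^{m-1}\vartheta_t$. After $N$ observations, the output is the result of the last completed epoch, or $\theta_0$ if there is none.

Each observation is used for at most two gradients and is then discarded. In dimension $d$, when $\mathcal K$ is a ball or the whole space, logistic regression requires $O(d)$ memory and $O(d)$ operations per observation.

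## 3. Related Work

Recursion (3) is due to Johnson and Zhang (2013) for finite sums, and to Frostig et al. (2015) for streams. Inner loops of doubling length were used by Allen-Zhu and Yuan (2016).

### 3.1 Non-strongly-convex Functions

The closest result is that of Bach and Moulines (2013). For least-squares, they obtain the rate $(\sigma\sqrt d+\alpha)^2/N$, where $\sigma$ is the noise level. For logistic regression, their linear-time method has excess risk $O(\kappa^{3/2}\varrho^3d\beta^4/N)$ once $N\ge C\beta^4$. Here $\kappa$ is a kurtosis bound, uniform in $\theta$, and $\mathbb E[x_n\otimes x_n]\preccurlyeq\varrho H$. Even for well-specified models, $\kappa$ can be arbitrarily large and $\varrho$ can be exponential in $R\|\theta_*\|$. Since $\sigma_0^2\le\varrho$ and $d_0\le\varrho d$, Proposition 2 improves on this bound. For well-specified models it removes both constants.

Other fast rates require more computation. Marteau-Ferey et al. (2019) introduced $d_\lambda$ in this setting and analyzed regularized empirical risk minimization for $N\gtrsim R^2d_\lambda/\lambda$, leaving stochastic gradient methods open. Chardon et al. (2024) treat maximum likelihood under regularity conditions on the design. The online methods of Jézéquel et al. (2020) and Faury et al. (2022) cost at least $d^2$ per step. Mourtada and Gaïffas (2022) obtain $(d+\alpha^2)/N$ even under mis-specification, with an improper predictor that solves two logistic regressions per test point. For proper estimators such as ours, mis-specification must affect the rate (Hazan et al., 2014).

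### 3.2 Strongly-convex Functions

The limit $d_0/2N$ comes from Polyak and Juditsky (1992). Non-asymptotic counterparts of their theory were given by Bach and Moulines (2011), Gadat and Panloup (2017), Frostig et al. (2015), Li et al. (2022), and Jiang and Pananjady (2026). Their remainders or sample-size conditions involve the inverse of a global or local curvature constant. For instance, the self-concordant result of Frostig et al. starts with a batch whose size is quadratic in the global condition number. The accelerated method of Chen et al. (2026) depends on the ratio $\sup\varphi_n''/\inf\varphi_n''$, which for the logistic loss is exponential in the range of the predictions.

### 3.3 Adaptivity to Unknown Constants

Carmon and Hinder (2022) and Lawrence et al. (2025) adapt to an unknown distance to the optimum for general convex Lipschitz losses. Our selection step follows the idea of the latter work, which compares candidates on held-out data through confidence intervals. The intervals are of the empirical Bernstein type (Maurer and Pontil, 2009).

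## 4. Non-Strongly Convex Analysis

This section allows $\mu=0$. We first state the key property of the gradient noise, and then derive rates without and with a selection step.

### 4.1 Decomposition of the Gradient Noise

Up to an error controlled by the anchor, recursion (3) minimizes $f+\langle\xi_*,\cdot\rangle$, where $\xi_*$ is the average of $f_n'(\theta_*)$ over the $m$ observations of the batch. We seek non-negative random variables $U,V$ such that, simultaneously for all $\theta\in\mathcal K$,

$$\langle f'(\theta)+\xi_*,\theta-\theta_*\rangle\ge(1-2\varepsilon)\Delta(\theta)-U-V\|\theta-\theta_*\|. \tag{4}$$

The following lemma is proved in Appendix B.

**Lemma 1.** *Assume (A1–3).*

*(a) Under (A4), let $0<\varepsilon\le1/4$ and $\lambda\ge2R^2/(\varepsilon m)$. Then (4) holds on all of $\mathcal H$, with*
$$\mathbb EU\le\frac{d_\lambda}{2m},\qquad (\mathbb EV^2)^{1/2}\le\sqrt{\frac{\lambda d_\lambda}m}+\frac{2R\sigma_\lambda\sqrt{d_\lambda}}{\varepsilon m}.$$

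*(b) Let $\mathcal K\ni\theta_*$ be a ball of radius $\rho/R$, with $\rho\ge1$, and let $\lambda>0$. Then (4) holds with $\varepsilon=1/4$, $\mathbb EU\le2\rho d_\lambda/m$ and $\mathbb EV^2\le\lambda d_\lambda/m$.*

Part (b) is the usual self-concordance argument, which loses a factor $\rho$ far from the optimum. Part (a) avoids this loss. It follows the effect of the noise on each prediction separately, and stops when that prediction leaves the quadratic region of the loss. For $\lambda$ of order $1/m$, the part of $\xi_*$ that remains has size $1/m$, instead of $1/\sqrt m$.

### 4.2 Constant Step-size without Projection

**Proposition 2.** *Assume (A1–4), and let $N\ge1$ and $\lambda=8R^2/N$. The output $\hat\theta_N$ of $\mathsf S(\mathcal H)$ satisfies*
$$\mathbb E\Delta(\hat\theta_N)\le\frac{(55+171\sigma_\lambda^2)\,d_\lambda+3334\,\alpha^2+1}{N}.$$

The proof is in Appendix D. Inserting $\sigma_\lambda\le1$ and $d_\lambda\le d$ gives the next statement.

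**Corollary 3.** *If moreover the model is well-specified and $\dim\mathcal H=d$, then for all $N\ge1$,*
$$\mathbb E f(\hat\theta_N)-f(\theta_*)\le\frac1N\Big(16\sqrt d+58R\|\theta_0-\theta_*\|\Big)^2.$$

Some comments are in order.

- Up to numerical constants, this is the least-squares bound of Bach and Moulines (2013).
- The algorithm depends only on $R$. In particular, it does not need the horizon $N$.
- Proposition 2 allows mis-specified and infinite-dimensional models. When $\sigma_\lambda$ is large, however, the term $\sigma_\lambda^2d_\lambda/N$ can exceed (1). We now remove this term.

### 4.3 Adaptivity to Mis-specification

Let $n=\lfloor N/2\rfloor$ and $J=\lceil\log_2N\rceil$. For $j=0,\dots,J$, let $\mathcal K_j$ be the ball of center $\theta_0$ and radius $2^j/R$. Run the procedures $\mathsf S(\mathcal K_j)$ in parallel on the first $n$ observations, and call their outputs $\theta^{(j)}$.

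For $i<j$, let $\bar Z_{ij}$ and $\hat w_{ij}$ be the averages of $f_k(\theta^{(i)})-f_k(\theta^{(j)})$ and of its square over the next $n$ observations. We say that $j$ *beats* $i$ if

$$\bar Z_{ij}>\sqrt{8j\hat w_{ij}/n}+12j2^j/n. \tag{5}$$

Set $I_0=0$. For $j\ge1$, set $I_j=j$ if $j$ beats $I_{j-1}$, and $I_j=I_{j-1}$ otherwise. The output is $\hat\theta_N^{\rm ad}=\theta^{(I_J)}$.

**Proposition 4.** *Assume (A1–3). Let $\chi_\lambda=\sigma_\lambda\sqrt{d_\lambda}$ if (A4) holds, and $\chi_\lambda=d_\lambda$ otherwise. For all $N\ge2$ and $\lambda>0$,*
$$\mathbb E\Delta(\hat\theta^{\rm ad}_N)\le C\,\frac{d_\lambda+\beta\chi_\lambda+\beta\ell\sigma_\lambda^2+\beta^2}{N}+C\,\frac\beta R\sqrt{\frac{\lambda(d_\lambda+\ell\sigma_\lambda^2)}N}.$$

The proof is in Appendix E. The parameter $\lambda$ appears only in the analysis, so it can be chosen freely.

- Under (A4), letting $\lambda\to0$ gives $C(d_0+\beta\sigma_0\sqrt{d_0}+\beta\ell\sigma_0^2+\beta^2)/N$. The term $d_0$ is not multiplied by any function of $\alpha$.
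- Letting $\lambda\to\infty$ and using (2) gives $C(\beta\sqrt{\ell/N}+\beta^2/N)$ for every problem.
- If $d_\lambda=O(\lambda^{-1/b})$ with $b\ge1$, as is common with kernels, the rate is $O(N^{-b/(b+1)})$ without knowledge of $b$.
- The cost per observation is $O(d\log N+\log^2N)$. A variant replaces $n$ by $n_j=\lceil n/(j+1)^3\rceil$, both in run $j$ and in the tests (5) with second index $j$. Its total cost is $O(dN)$, and it satisfies the same bound with $N/\ell^3$ in place of $N$.

## 5. Analysis for Locally Strongly-Convex Problems

Suppose now that $\mu>0$. Letting $\lambda\to0$ in Proposition 4 and using (2) gives our improvement of (1).

**Corollary 5.** *Assume (A1–3) and $\mu>0$. For all $N\ge2$,*
$$\mathbb E f(\hat\theta^{\rm ad}_N)-f(\theta_*)\le C\,\frac{R^2}{\mu N}\,\beta\log(e\beta)+C\,\frac{\beta^2}N.$$

Local strong convexity also lets us approach the exact asymptotic constant. Fix $0<\varepsilon\le1/8$ and $N\ge\varepsilon^{-2}$, and put $k=\lfloor\varepsilon N\rfloor$ and $k_0=\lfloor\varepsilon^2N\rfloor$. Compute an anchor by running $\mathsf S(\mathcal H)$ on $k$ observations. Then run one epoch with $\mathcal K=\mathcal H$, batch size $m=N-3k$ and step-size $\gamma=\varepsilon^3/R^2$. Return
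$$\hat\theta_N^\varepsilon=\frac1k\sum_{t=k_0}^{k_0+k-1}\vartheta_t .$$
This uses at most $N$ observations.

**Proposition 6.** *Assume (A1–4) and $d_0<\infty$, and let $M=1+\alpha^2+(1+\sigma_0^2)d_0$. Then*
$$\mathbb E\Delta(\hat\theta_N^\varepsilon)\le\frac{d_0}{2N}+\frac{C\varepsilon M}N+\frac{C\alpha^2}{\varepsilon^4N}.$$
*If $\mu N\ge\varepsilon^{-10}\beta R^2$, the bound holds without its last term.*

The proof is in Appendix F. We point out three features.

- The displayed bound does not require $\mu>0$.
- The condition that removes the last term is linear in $R^2/\mu$ and has no dimension factor. By comparison, (1) improves on $1/\sqrt N$ only when $N\gtrsim(R^2/\mu)^2$.
- When $\mu>0$, the choice $\varepsilon=N^{-1/11}$ gives $\limsup_N N\,\mathbb E\Delta(\hat\theta_N^\varepsilon)\le d_0/2$. We have not optimized the powers of $\varepsilon$.

## 6. Lower Bounds

Here $R=1$, and the proofs are in Appendix G. The first result shows that the algorithm behind (1) had to be changed.

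**Proposition 7.** *Let $\alpha\ge1$, $0<\mu\le1/4$ and $N\ge\alpha^4/\mu^2$. There is a one-dimensional, well-specified logistic regression problem with these parameters on which averaged stochastic gradient with step-size $1/(2\sqrt N)$ satisfies*
$$\mathbb E\Delta(\bar\theta_N)\ge\frac{\alpha^4}{10\mu N}.$$

The second result applies to every estimator with values in $\mathcal H$.

**Proposition 8.** *Let $d\ge1$, $\varsigma\ge2$, $\alpha\ge\sqrt d$ and $N\ge d\varsigma^4/32$. For every estimator $\hat\theta$ based on $N$ observations, there is a robust regression problem in $\mathbb R^d$ satisfying (A1–4), with $\|\theta_0-\theta_*\|=\alpha$, $\sigma_0\le\varsigma$ and $d_0\le\varsigma^2d$, such that*
$$\mathbb E\Delta(\hat\theta)\ge\frac{\alpha\varsigma^2\sqrt d}{384N}.$$
*When $d=1$ and $\varsigma^4=32N$, this lower bound is at least $\alpha/(384\mu N)$.*

These results compare with the upper bounds as follows.

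- For $\mu=\alpha^2/\sqrt N$, Proposition 7 gives $\alpha^2/(10\sqrt N)$. On the same problem, Corollary 3 gives $O(\alpha^2/N)$.
- In a bound valid for all $\mu$ and $N$, the factor multiplying $R^2/\mu N$ in Corollary 5 is optimal up to its logarithm.
- On the class of Proposition 8, Proposition 4 gives $C(\alpha\varsigma^2(\sqrt d+\ell)+\alpha^2)/N$. It is therefore minimax optimal up to a constant when $\ell\le\sqrt d\le\alpha\le\varsigma^2\sqrt d$.

## 7. Conclusion

For well-specified logistic regression, one pass at linear cost achieves the same rate as for least-squares. Under mis-specification, the rate is governed by the gradient covariance relative to the Hessian, and the lowest eigenvalue is only a worst-case proxy for this quantity.

Our results concern expected function values. We leave open high-probability bounds, the necessity of the factor $\ell$, and the analysis of single-loop recursions such as the online Newton iteration with averaged support point of Bach and Moulines (2013).

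## Appendix A. Probability Lemma

**Lemma 9.** *Let $Z_1,\dots,Z_n$ be i.i.d., with $|Z_k|\le b$, mean $g$ and second moment $w$. Let $\bar Z$ and $\hat w$ be the empirical mean and second moment, and put $\tau(t)=2\sqrt{t\hat w/n}+3bt/n$. For $t>0$, with probability at least $1-4e^{-t}$,*
$$\bar Z-g\le\tau(t)\qquad\text{and}\qquad g-\bar Z+\tau(t)\le3\sqrt{2tw/n}+6bt/n.$$

**Proof.** By Bernstein's inequality (Boucheron et al., 2013), $|\bar Z-g|\le\sqrt{2tw/n}+bt/n$ with probability at least $1-2e^{-t}$.

On $[0,1]$, we have $e^{-x}\le1-x/2$ and $e^x\le1+2x$. Markov's inequality applied to $\exp(\mp\sum_kZ_k^2/b^2)$ then shows that each of the inequalities
$$w\le2\hat w+2b^2t/n,\qquad \hat w\le2w+b^2t/n$$
fails with probability at most $e^{-t}$. The first gives $\sqrt{2tw/n}+bt/n\le\tau(t)$. The second gives $\tau(t)\le2\sqrt{2tw/n}+5bt/n$. Both claims follow. ∎

## Appendix B. Self-Concordance Properties

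We write $\eta=\theta-\theta_*$. For $u\in\mathbb R$, define
$$\omega_1(u)=u^2\!\int_0^1(1-t)e^{-t|u|}dt=e^{-|u|}-1+|u|,\qquad \omega_2(u)=u^2\!\int_0^1te^{-t|u|}dt=1-(1+|u|)e^{-|u|}.$$
The first lemma is a standard consequence of Bach (2010).

**Lemma 10.** *Under (A2–3), $\Delta(\theta)\ge\langle\eta,H\eta\rangle/(2+R\|\eta\|)$.*

**Proof.** Let $S=R\|\eta\|>0$ and $\psi(t)=f(\theta_*+t\eta)$. Then $\psi''(t)\ge\psi''(0)e^{-St}$, so $\Delta(\theta)\ge\langle\eta,H\eta\rangle\,\omega_1(S)/S^2$. The function $(2+S)\omega_1(S)-S^2=(2+S)e^{-S}-2+S$ vanishes at zero and has derivative $\omega_2(S)\ge0$. Hence $\omega_1(S)/S^2\ge1/(2+S)$. ∎

The second lemma treats each prediction separately. Let $h_\varepsilon(u)=\max_{|a|\le\varepsilon}(au-a^2/2)$ be the Huber function.

**Lemma 11.** *Under (A1–4), there is a finite measure $\nu$ on $\{\|z\|\le R\}$ such that $H=\int z\otimes z\,d\nu(z)$ and, for all $\theta$ and $\varepsilon>0$,*
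$$\int h_\varepsilon(\langle z,\eta\rangle)\,d\nu(z)\le\langle f'(\theta),\eta\rangle-(1-2\varepsilon)\Delta(\theta).$$

**Proof.** For $u\ge0$,
$$(\omega_2+\varepsilon\omega_1)'(u)=e^{-u}u+(1-e^{-u})\varepsilon\ge\min(u,\varepsilon)=h_\varepsilon'(u).$$
The functions $h_\varepsilon,\omega_1,\omega_2$ are even and vanish at zero, so
$$h_\varepsilon\le\omega_2+\varepsilon\omega_1. \tag{6}$$

Consider the two Bregman divergences
$$B_n=f_n(\theta)-f_n(\theta_*)-\langle f_n'(\theta_*),\eta\rangle,\qquad \tilde B_n=f_n(\theta_*)-f_n(\theta)+\langle f_n'(\theta),\eta\rangle.$$
Their expectations are $\Delta(\theta)$ and $\langle f'(\theta),\eta\rangle-\Delta(\theta)$. We construct a measure $\nu_n$ of mass at most one, not depending on $\theta$, such that
$$f_n''(\theta_*)=\int z\otimes z\,d\nu_n,\qquad \int h_\varepsilon(\langle z,\eta\rangle)\,d\nu_n\le\tilde B_n+2\varepsilon B_n.$$
The lemma then follows with $\nu=\mathbb E\nu_n$.

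*Form (a).* Let $\nu_n$ be the point mass at $x_n$ with weight $w=\varphi_n''(\langle x_n,\theta_*\rangle)$. Put $u=\langle x_n,\eta\rangle$ and $\psi(t)=f_n(\theta_*+t\eta)$. Then $\psi''(t)\ge wu^2e^{-t|u|}$, so
$$B_n=\int_0^1(1-t)\psi''(t)\,dt\ge w\,\omega_1(u),\qquad \tilde B_n=\int_0^1t\,\psi''(t)\,dt\ge w\,\omega_2(u).$$
We conclude by (6).

*Form (b).* Let $P_\theta$ be the probability measure proportional to $e^{\langle\theta,\Phi_n\rangle}d\pi$, and let $\mathbb E_*$ denote integration against $P_{\theta_*}$. Take for $\nu_n$ the law of $z=\Phi_n(y)-\mathbb E_*\Phi_n$ under $P_{\theta_*}$. Its covariance is $f_n''(\theta_*)$.

The log-likelihood ratio is $L=\log(dP_\theta/dP_{\theta_*})=\langle z,\eta\rangle-B_n$. The two Bregman divergences are the two Kullback–Leibler divergences, so
$$B_n=\mathbb E_*[e^L-1-L]\ge\mathbb E_*\omega_1(L),\qquad \tilde B_n=\mathbb E_*[Le^L-e^L+1]\ge\mathbb E_*\omega_2(L).$$
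The inequalities hold because the integrands equal $L^2\int_0^1(1-t)e^{tL}dt$ and $L^2\int_0^1te^{tL}dt$. Since $h_\varepsilon$ is $\varepsilon$-Lipschitz, (6) gives
$$\mathbb E_*h_\varepsilon(\langle z,\eta\rangle)\le\mathbb E_*h_\varepsilon(L)+\varepsilon B_n\le\tilde B_n+2\varepsilon B_n.\qquad∎$$

### B.1 Proof of Lemma 1(a)

Splitting a martingale at a stopping time is classical (see, e.g., Gundy, 1968). We use one stopping time for each point $z$ in the support of $\nu$.

Index the batch by $i=1,\dots,m$, and let $v_i=\frac1mH_\lambda^{-1}f_i'(\theta_*)$. These vectors are independent and centered. For $\|z\|\le R$, they satisfy $|\langle z,v_i\rangle|\le R^2/(\lambda m)\le\varepsilon/2$.

Let $\tau_z$ be the first $k\le m$ such that $|\sum_{i\le k}\langle z,v_i\rangle|>\varepsilon/2$, with $\tau_z=\infty$ if there is none. Define
$$a(z)=\sum_{i=1}^m1_{\tau_z\ge i}\langle z,v_i\rangle,\qquad \Gamma_i=\int1_{\tau_z<i}\;z\otimes z\,d\nu(z).$$
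Then $|a(z)|\le\varepsilon$ always, and $|a(z)|>\varepsilon/2$ when $\tau_z\le m$. The operator $\Gamma_i$ depends only on $v_1,\dots,v_{i-1}$, and $0\preccurlyeq\Gamma_i\preccurlyeq H$.

Since $\xi_*=\sum_iH_\lambda v_i$ and $\int a(z)z\,d\nu=\sum_i(H-\Gamma_i)v_i$, we have
$$\xi_*=\int a(z)z\,d\nu(z)+W,\qquad W=\lambda\sum_iv_i+\sum_i\Gamma_iv_i.$$
By the definition of $h_\varepsilon$, we have $a(z)\langle z,\eta\rangle\ge-h_\varepsilon(\langle z,\eta\rangle)-a(z)^2/2$. Lemma 11 thus gives (4) with
$$U=\tfrac12\int a^2d\nu,\qquad V=\|W\|.$$

*Bound on $U$.* For each $z$, the terms of $a(z)$ are martingale increments. Therefore
$$\mathbb E\int a^2d\nu\le\sum_i\mathbb E\langle v_i,Hv_i\rangle\le\sum_i\mathbb E\langle v_i,H_\lambda v_i\rangle=\frac{d_\lambda}m. \tag{7}$$

*Bound on $V$.* For the first part of $W$,
$$\mathbb E\Big\|\lambda\sum_iv_i\Big\|^2\le\lambda\sum_i\mathbb E\langle v_i,H_\lambda v_i\rangle=\frac{\lambda d_\lambda}m.$$

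For the second part, we have $\mathbb E[v_i\otimes v_i]\preccurlyeq\sigma_\lambda^2H_\lambda^{-1}/m^2$. Moreover, $\Gamma_i\preccurlyeq H_\lambda$ implies $\Gamma_iH_\lambda^{-1}\Gamma_i\preccurlyeq\Gamma_i$. Finally,
$$\operatorname{tr}\Gamma_i\le R^2\,\nu\{z:\tau_z\le m\}\le\frac{4R^2}{\varepsilon^2}\int a^2d\nu.$$
The vectors $\Gamma_iv_i$ are martingale increments, so these facts and (7) yield
$$\mathbb E\Big\|\sum_i\Gamma_iv_i\Big\|^2\le\frac{\sigma_\lambda^2}{m^2}\sum_i\mathbb E\operatorname{tr}\Gamma_i\le\frac{4R^2\sigma_\lambda^2d_\lambda}{\varepsilon^2m^2}.$$
Minkowski's inequality completes the proof. ∎

### B.2 Proof of Lemma 1(b)

On $\mathcal K$ we have $R\|\eta\|\le2\rho$, so Lemma 10 gives
$$\langle\eta,H\eta\rangle\le4\rho\,\Delta(\theta). \tag{8}$$
Let $X=\|H_\lambda^{-1/2}\xi_*\|$, which satisfies $\mathbb EX^2=d_\lambda/m$. Then
$$|\langle\xi_*,\eta\rangle|\le X\big(2\sqrt{\rho\Delta(\theta)}+\sqrt\lambda\|\eta\|\big)\le\tfrac12\Delta(\theta)+2\rho X^2+\sqrt\lambda X\|\eta\|.$$
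Since $\langle f'(\theta),\eta\rangle\ge\Delta(\theta)$, we may take $U=2\rho X^2$ and $V=\sqrt\lambda X$. ∎

## Appendix C. Analysis of the Epochs

Consider an epoch with $\theta_*\in\mathcal K$, $\gamma R^2\le1/100$, and any deterministic starting point $\vartheta_0\in\mathcal K$. The anchor may depend on earlier observations. Assume (A1) and (A3), and suppose that (4) holds with $\varepsilon\le1/4$. Put
$$e_t=\mathbb E\|\vartheta_t-\theta_*\|^2,\qquad\delta_t=\mathbb E\Delta(\vartheta_t),\qquad\tilde\delta=\mathbb E\Delta(\tilde\theta),$$
$$c=1-2\varepsilon-2\gamma R^2,\qquad A=\mathbb EU+2\gamma R^2\tilde\delta+\frac{\gamma R^2}m,\qquad s=(\mathbb EV^2)^{1/2}+R\sqrt{2\tilde\delta/m}.$$

**Lemma 12.** *For integers $l\ge0$ and $k\ge1$, with $T=\gamma k$,*
$$\frac{e_{l+k}}{2T}+\frac ck\sum_{t=l}^{l+k-1}\delta_t\le\frac1{1-2\varepsilon}\Big(\frac{e_l}{2T}+A+\frac{Ts^2}{4\varepsilon}\Big). \tag{9}$$
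*If $\mathcal K$ is a ball of radius $D$, the left-hand side is also at most $e_l/(2T)+A+2Ds$.*

**Proof.** Since $f_n$ is convex and $R^2$-smooth, we have $\|f_n'(\theta)-f_n'(\theta_*)\|^2\le2R^2B_n$, with $B_n$ as in the proof of Lemma 11. Thus, for fixed $\theta$,
$$\mathbb E\|f_n'(\theta)-f_n'(\theta_*)\|^2\le2R^2\Delta(\theta). \tag{10}$$

Let $\xi=\hat g-f'(\tilde\theta)$. Given $\tilde\theta$, both $\xi$ and $\xi-\xi_*$ are averages of $m$ independent centered vectors. Hence $\mathbb E\|\xi\|^2\le R^2/m$ and, by (10), $\mathbb E\|\xi-\xi_*\|^2\le2R^2\tilde\delta/m$.

The direction used in (3) equals
$$[f_n'(\vartheta_t)-f_n'(\theta_*)]+\big(\xi-[f_n'(\tilde\theta)-f_n'(\theta_*)-f'(\tilde\theta)]\big).$$
Its conditional mean given the past is $f'(\vartheta_t)+\xi$. The last square bracket is conditionally centered. By (10), the second moment of the direction is therefore at most $4R^2\delta_t+2R^2/m+4R^2\tilde\delta$.

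Inequality (4) holds simultaneously for all points of $\mathcal K$, so it applies to $\vartheta_t$. With the Cauchy–Schwarz inequality, it gives
$$\mathbb E\langle f'(\vartheta_t)+\xi,\vartheta_t-\theta_*\rangle\ge(1-2\varepsilon)\delta_t-\mathbb EU-s\sqrt{e_t}.$$
Projection does not increase the distance to $\theta_*$. Expanding the square thus yields
$$e_{t+1}+2\gamma c\,\delta_t\le e_t+2\gamma A+2\gamma s\sqrt{e_t}.$$

Let $E=\max_{l\le t\le l+k}e_t$, which is finite because the directions are bounded by $3R$. Let $Q=e_l+2TA+2Ts\sqrt E$. Summing the last display shows that $E\le Q$, and that the left-hand side of (9) is at most $Q/(2T)$.

For a ball, we conclude with $\sqrt E\le2D$. In general, $2Ts\sqrt E\le2\varepsilon Q+T^2s^2/(2\varepsilon)$, and solving for $Q$ gives (9). ∎

The next lemma chains the epochs of $\mathsf S(\mathcal K)$. Write $b_q=\mathbb E\Delta(\tilde\theta_q)$.

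**Lemma 13.** *Let $\phi(m)=c_1/m+c_2/\sqrt m$, with $c_1\ge\alpha^2/4$ and $c_2\ge0$. Suppose that $b_q\le b_{q-1}/4+\phi(2^q)$ for every epoch completed within $N$ observations. Then the output has expected excess risk at most $16\phi(N)$.*

**Proof.** Smoothness gives $b_0\le\alpha^2/2\le2\phi(1)$. Since $\phi(m/2)\le2\phi(m)$, induction gives $b_q\le2\phi(2^q)$. The first $q$ epochs use $2^{q+2}-4$ observations, so the index $q$ of the output satisfies $2^q>N/8$. ∎

## Appendix D. Proof of Proposition 2

Consider an epoch with $m=2^q\le N$. Apply Lemma 1(a) with $\varepsilon=1/4$ and parameter $8R^2/m\ge\lambda$. By monotonicity of $d_\lambda$ and $\sigma_\lambda$,
$$\mathbb EU\le\frac{d_\lambda}{2m},\qquad s^2\le2\,\mathbb EV^2+\frac{4R^2b_{q-1}}m\le\frac{R^2(32+256\sigma_\lambda^2)d_\lambda}{m^2}+\frac{4R^2b_{q-1}}m.$$

We use (9) with $l=0$, $k=m$, $T=m/(100R^2)$ and $c=0.48$. By convexity, $b_q\le\frac1m\sum_{t<m}\delta_t$. Therefore
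$$0.24\,b_q\le0.06\,b_{q-1}+\frac{50\alpha^2+0.01+(0.82+2.56\sigma_\lambda^2)d_\lambda}m.$$
Lemma 13 gives the result, since $16/0.24=200/3$. ∎

## Appendix E. Proof of Proposition 4

Fix $\lambda>0$, and define
$$\mathcal E(\rho,m)=\frac{d_\lambda+\rho\chi_\lambda+\rho^2}m+\frac\rho R\sqrt{\frac{\lambda d_\lambda}m}.$$
If $\alpha>2^J\ge N$, Lipschitz continuity shows that every candidate has excess risk at most $2\alpha\le2\alpha^2/N$, and we are done. Otherwise, let $j_*$ be the smallest $j\ge0$ with $2^j\ge\alpha$, so that $2^{j_*}\le2\beta$. Write $\Delta_j=\Delta(\theta^{(j)})$.

### E.1 Balls Containing the Optimum

Let $j\ge j_*$ and $\rho=2^j$. The last statement of Lemma 12, with $\varepsilon=1/4$, $l=0$ and $k=m=2^q$, gives
$$0.48\,b_q\le\frac{50\rho^2+0.01}m+\mathbb EU+\frac{2\rho}R(\mathbb EV^2)^{1/2}+0.02\,b_{q-1}+2\rho\sqrt{2b_{q-1}/m}.$$
The last term is at most $0.1\,b_{q-1}+20\rho^2/m$.

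Under (A4), apply Lemma 1(a) with parameter $\max(\lambda,8R^2/m)$. This gives $\mathbb EU\le d_\lambda/(2m)$ and
$$(\mathbb EV^2)^{1/2}\le\sqrt{\lambda d_\lambda/m}+R(\sqrt8+8\sigma_\lambda)\sqrt{d_\lambda}/m.$$
We then use $2\rho\sqrt{d_\lambda}\le\rho^2+d_\lambda$. Without (A4), apply Lemma 1(b) instead.

In both cases, $b_q\le b_{q-1}/4+C\mathcal E(\rho,m)$. Lemma 13 gives
$$\mathbb E\Delta_j\le C\mathcal E(2^j,n)\qquad\text{for all }j\ge j_*. \tag{11}$$

### E.2 Tests after $j_*$

Condition on the first $n$ observations. For $i<j$, the variables $Z_k=f_k(\theta^{(i)})-f_k(\theta^{(j)})$ are i.i.d., with mean $\Delta_i-\Delta_j$, and are bounded by $b=2^{j+1}$. The threshold in (5) is $\tau(2j)$, in the notation of Lemma 9.

Let $F_j$ be the event that $j$ beats some $i<j$ with $\Delta_i<\Delta_j$. By Lemma 9, its conditional probability is at most $4je^{-2j}$. Moreover, $\Delta_{I_j}\le\Delta_{I_{j-1}}+1_{F_j}\Delta_j$. Using (11) and $\mathcal E(2^j,n)\le4^j\mathcal E(1,n)$, we obtain
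$$\mathbb E\Delta_{I_J}\le\mathbb E\Delta_{I_{j_*}}+C\mathcal E(1,n)\sum_{j\ge1}j(4/e^2)^j\le\mathbb E\Delta_{I_{j_*}}+C\mathcal E(1,n). \tag{12}$$

### E.3 The Test at $j_*$

If $j_*=0$, then (11) and (12) finish the proof. Otherwise, let $j=j_*$ and $\rho=2^j$.

For $\theta\in\mathcal K_j$, write $f_k(\theta)-f_k(\theta_*)=\langle f_k'(\theta_*),\eta\rangle+B_k$. Here $0\le B_k\le2R\|\eta\|\le4\rho$ and $\mathbb EB_k=\Delta(\theta)$. Using $\Sigma\preccurlyeq\sigma_\lambda^2H_\lambda$ and (8), we get
$$\mathbb E[f_k(\theta)-f_k(\theta_*)]^2\le8(1+\sigma_\lambda^2)\rho\,\Delta(\theta)+8\lambda\sigma_\lambda^2\rho^2/R^2.$$
For $i<j$, the conditional second moment of $Z_k$ is therefore at most $a_1(\Delta_i+\Delta_j)+a_2$, where
$$a_1=16(1+\sigma_\lambda^2)\rho,\qquad a_2=32\lambda\sigma_\lambda^2\rho^2/R^2.$$

Let $t\ge2j$. The conclusion of Lemma 9 holds for all $i<j$ with conditional probability at least $1-4je^{-t}\ge1-e^{-(t-2j)}$. On this event, suppose that $j$ does not beat $i$. Then $\bar Z_{ij}\le\tau(2j)\le\tau(t)$, so
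$$\Delta_i-\Delta_j\le3\sqrt{\frac{2t[a_1(\Delta_i+\Delta_j)+a_2]}n}+\frac{12\rho t}n\le\frac{\Delta_i+\Delta_j}2+\frac{(9a_1+12\rho)t}n+3\sqrt{\frac{2a_2t}n}.$$
Whether or not $I_j=j$, it follows that on this event
$$\Delta_{I_j}\le3\Delta_j+\Psi(t),\qquad\Psi(t)=\frac{(18a_1+24\rho)t}n+6\sqrt{\frac{2a_2t}n}.$$

Thus $\Delta_{I_j}-3\Delta_j$ is stochastically dominated by $\Psi(2j+Y)$, where $Y$ is a standard exponential variable. Since $\Psi$ is concave,
$$\mathbb E\Delta_{I_j}\le3\,\mathbb E\Delta_j+\Psi(2j+1).$$
The proposition follows from this bound, (11) and (12), using $\rho\le2\beta$, $2j+1\le C\ell$, $\ell\le\beta$ and $n\ge N/3$.

For the variant with sample sizes $n_j$, the series in (12) gains a factor $(j+1)^3$ and still converges. The rest of the argument applies with $n_{j_*}\ge N/(C\ell^3)$ in place of $n$. ∎

## Appendix F. Proof of Proposition 6

We have $\varepsilon N/2\le k\le\varepsilon N$, $\varepsilon^2N/2\le k_0\le2\varepsilon k$ and $m\ge(1-3\varepsilon)N$. Proposition 2 gives $\tilde\delta\le CM/(\varepsilon N)$. Lemma 1(a) with $\lambda=2R^2/(\varepsilon m)$ then gives $\mathbb EU\le d_0/(2m)$ and $s^2\le CR^2M/(\varepsilon N)^2$. Since $\gamma R^2=\varepsilon^3$,
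$$G:=A+\frac{\gamma ks^2}{4\varepsilon}\le\frac{d_0}{2N}+\frac{C\varepsilon M}N\le\frac{CM}N.$$
Inequality (9) with $l=k_0$, together with convexity, yields
$$\mathbb E\Delta(\hat\theta_N^\varepsilon)\le(1+C\varepsilon)\Big(G+\frac{e_{k_0}}{2\gamma k}\Big). \tag{13}$$

To bound $e_{k_0}$, let $\vartheta_t^\circ$ follow (3) with the same anchor, batch and observations, but starting from $\theta_*$. Define $e_t^\circ$ and $\delta_t^\circ$ accordingly. Each update map has Jacobian $I-\gamma f_n''$, so it is non-expansive. Hence $r_t=\|\vartheta_t-\vartheta_t^\circ\|$ is non-increasing and at most $\alpha/R$.

Applying (9) to both sequences over the first $k_0$ steps gives
$$e^\circ_{k_0}\le4\gamma k_0G,\qquad\frac1{k_0}\sum_{t<k_0}(\delta_t+\delta_t^\circ)\le C\Big(G+\frac{\alpha^2}{\varepsilon^5N}\Big)\le\frac{CM}{\varepsilon^5N}. \tag{14}$$
Since $e_{k_0}\le2e^\circ_{k_0}+2\,\mathbb Er_{k_0}^2$, we obtain
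$$\frac{e_{k_0}}{2\gamma k}\le8\varepsilon G+\frac{2R^2\,\mathbb Er_{k_0}^2}{\varepsilon^4N}. \tag{15}$$
The first claim follows from (13), (15) and $Rr_{k_0}\le\alpha$.

Suppose now that $\mu>0$. At least one of $\vartheta_t$ and $\vartheta_t^\circ$ is at distance $r_t/2$ or more from $\theta_*$. The function $x\mapsto x^2/(2+Rx)$ is increasing on $\mathbb R_+$, so Lemma 10 gives, for $t\le k_0$,
$$\Delta(\vartheta_t)+\Delta(\vartheta_t^\circ)\ge\frac{\mu r_t^2}{8+2\alpha}\ge\frac{\mu r_{k_0}^2}{8\beta}.$$
By (14), $\mathbb Er_{k_0}^2\le C\beta M/(\varepsilon^5\mu N)$. If $\mu N\ge\varepsilon^{-10}\beta R^2$, the last term of (15) is therefore at most $C\varepsilon M/N$. ∎

## Appendix G. Proofs of the Lower Bounds

### G.1 Proof of Proposition 7

Let $x_n=1$ with probability $4\mu$, and $x_n=0$ otherwise. Let $y_n$ be an independent uniform sign, $f_n(\theta)=\log(1+e^{-y_nx_n\theta})$, and $\theta_0=\alpha$. The model is well-specified with $\theta_*=0$. We have $f'(\theta)=2\mu\tanh(\theta/2)$, so $f''(0)=\mu$.

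Consider $\theta_n=\theta_{n-1}-f_n'(\theta_{n-1})/(2\sqrt N)$ and $\bar\theta_N=\frac1N\sum_{n=0}^{N-1}\theta_n$. Since $f'\le2\mu$, we have $\mathbb E\theta_n\ge\alpha-\mu n/\sqrt N$.

The update maps are increasing, so $\theta_n$ dominates the sequence started from zero with the same data. That sequence has a symmetric law, which gives $\mathbb E\theta_n\ge0$. As $\alpha\le\mu\sqrt N$,
$$\mathbb E\bar\theta_N\ge\frac1N\int_0^N\Big(\alpha-\frac{\mu t}{\sqrt N}\Big)_+dt=\frac{\alpha^2}{2\mu\sqrt N}=:x.$$
By assumption, $x\le1/2$. Jensen's inequality and Lemma 10 give $\mathbb E\Delta(\bar\theta_N)\ge\mu x^2/(2+x)\ge\alpha^4/(10\mu N)$. ∎

### G.2 Proof of Proposition 8

We use Assouad's method. As in Hazan et al. (2014), the objective has a long, almost flat region whose slope has a sign that is hard to estimate.

Set $\theta_0=0$ and
$$r=\alpha/\sqrt d\ge1,\qquad\delta=2/\varsigma^2\le1/2,\qquad p=d/(8N\delta^2)\le1.$$
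Let $\varphi(t)=2\log\cosh(t/2)$, which satisfies the conditions of (A4)(a), and define
$$F(t)=\tfrac{1+\delta}2\,\varphi(t-a)+\tfrac{1-\delta}2\,\varphi(t+a).$$

The derivative $F'(r)$ is positive for $a=r$ and tends to $-\delta$ as $a\to\infty$. We may thus choose $a>r$ with $F'(r)=0$. This equation implies $0\le\tanh\frac{a-r}2\le\frac{1-\delta}{1+\delta}$, and hence
$$F''(r)\ge\frac{1+\delta}4\Big[1-\Big(\frac{1-\delta}{1+\delta}\Big)^2\Big]=\frac\delta{1+\delta}\ge\frac\delta2.$$
By Lemma 10 and convexity, $F(t)-F(r)\ge\delta r/6$ for all $t\le0$.

For $u\in\{-1,1\}^d$, define a distribution as follows. With probability $1-p$, let $x_n=0$ and $y_n=0$. Otherwise, $x_n$ is the $i$-th basis vector, with $i$ uniform, and $y_n=\pm u_ia$ with probabilities $(1\pm\delta)/2$. Take $f_n(\theta)=\varphi(y_n-\langle x_n,\theta\rangle)$. Then
$$f(\theta)=\frac pd\sum_iF(u_i\theta_i),\qquad\theta_*=ru,\qquad H\succcurlyeq\frac{p\delta}{2d}I,\qquad\Sigma\preccurlyeq\frac pdI.$$
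Thus $\|\theta_*\|=\alpha$, $\sigma_0\le\varsigma$ and $d_0\le\varsigma^2d$.

If two sign vectors differ in one coordinate, the Kullback–Leibler divergence between the laws of the $N$ observations is
$$\frac{Np}d\,\delta\log\frac{1+\delta}{1-\delta}\le\frac{4Np\delta^2}d=\frac12.$$
By Pinsker's inequality, their total variation distance is at most $1/2$. For uniform $u$, each event $\{u_i\hat\theta_i\le0\}$ therefore has probability at least $1/4$. Consequently, for some $u$,
$$\mathbb E\Delta(\hat\theta)\ge\frac{p\delta r}{24}=\frac{\alpha\varsigma^2\sqrt d}{384N}.$$
When $d=1$ and $\varsigma^4=32N$, we have $p=1$ and $\mu\ge\varsigma^{-2}$, which gives the last claim. ∎
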